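\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fR}{\mathfrak{R}}
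\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wot}{\textsc{wot}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Kaplansky density for tensor algebras]
{Wandering Vectors and a Kaplansky Density Theorem\\
for Tensor Algebras of C*-correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47L80, 47L55, 46L08}

\begin{abstract}
Let $\sigma$ be a $*$-extendible representation of the tensor algebra of
an arbitrary C*-correspondence. We determine when the image of the unit
ball is dense in the unit ball of the \wot-closed algebra generated by
$\sigma$. This happens, at all matrix levels, exactly when the absolutely
continuous part of $\sigma$ is spanned by wandering vectors. The only
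possible obstruction is a \emph{cycle}: a homogeneous partial unitary of
positive degree which commutes with the coefficients. When cycles are
present, the question reduces to their multiplicity theory. We also show
that the \wot-closed algebra always has a wandering vector unless it is
self-adjoint. These results were known for free semigroups and directed
graphs, and they answer a question of Muhly and Solel. An example of type
II shows that the spectral criterion which is valid for graphs does not
suffice in general.
\end{abstract}
\maketitle

Kaplansky's density theorem can fail for nonselfadjoint operator algebras,
even for the disk algebra acting on $L^2$ of a half circle. Davidson, Li
and Pitts \cite[Theorems~5.4 and~5.6]{DLP} proved that it holds for a
$*$-extendible representation of the non-commutative disk algebra $\fA_n$
if and only if the representation is \emph{regular}, meaning that its
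absolutely continuous and type L parts agree. Kennedy then showed that the
type L part is spanned by wandering vectors \cite{K1}, and that regularity
is automatic when $n\ge2$ \cite{K2}.

The algebra $\fA_n$ is the tensor algebra of the correspondence $\bC^n$
over $\bC$. General tensor algebras \cite{MS1} include graph algebras,
semicrossed products and the algebras of multivariable dynamics. Muhly and
Solel \cite{MS3} carried absolute continuity and the structure theorem of
\cite{DKP} over to W*-correspondences, and asked whether Kennedy's results
on wandering vectors extend as well. Davidson, Dor-On and B.~Li \cite{DDL}
settled this for countable directed graphs. They proved the density
theorem for regular representations, and showed that regularity is
equivalent to the following condition:
\begin{itemize}
\item[(M)] whenever a cycle of the graph acts as a unitary at its base
vertex, the spectral measure of this unitary is singular or dominates
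Lebesgue measure.
\end{itemize}
As far as we know, theirs is the most general result of this kind to date.
It is obtained by reduction to free semigroup algebras at the vertices, a
method which needs an atomic coefficient algebra.

In this paper we treat all $*$-extendible representations of all tensor
algebras. The main result, Theorem~\ref{T:Kap}, says that the density
theorem holds if and only if the absolutely continuous part is spanned by
wandering vectors, and that this may be tested on cycles alone. Here a
cycle is a homogeneous element of positive degree which commutes with the
coefficient algebra and is unitary on a central summand. In particular, a
representation without cycles always satisfies the density theorem. A
tensor algebra satisfies it in every representation precisely when no
representation has a cycle. For the semicrossed product by a continuous
map, this says that the map has no periodic points.

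Along the way we answer the question of Muhly and Solel. Kennedy's first
theorem holds for every correspondence, in the form that a nonselfadjoint
\wot-closure has wandering vectors (Corollary~\ref{C:structure}). His
second holds exactly when every cycle is regular
(Theorem~\ref{T:regular}). Regularity of a cycle is in general stronger
than (M). Indeed, Example~\ref{E:II1} gives a representation whose
weak-$*$ closure is analytic and whose \wot-closure is a von Neumann
algebra.

Most of the work is in Section~\ref{S:wander}. Like Kennedy, we use an
iteration in the style of Scott Brown \cite{Br}, driven by Bercovici's
device \cite{Ber} of two isometries with orthogonal ranges in the
commutant. For a general correspondence the relevant Fock spaces need not
admit such isometries. Our main observation is that they must do so in a
hypothetical counterexample, because the lack of wandering vectors forces
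an abundance of cyclic vectors. We do not use the theorems of
\cite{K1,K2,DDL}. The passage from wandering vectors to density goes
through the second dual, as in \cite{DLP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

This section recasts some standard material from \cite{MS1,MS2,Pim} in
terms of a single endomorphism. Square brackets around a set of vectors
denote its closed span. We use the comparison theory of projections
\cite[Chapter~6]{KR} freely.

Let $E$ be a C*-correspondence over a C*-algebra $\cA$, with the usual
convention that $\cA E$ is dense in $E$. No countability, fullness or
faithfulness is assumed. The Toeplitz algebra $\cT(E)$ is the universal
C*-algebra generated by $\cA$ and the bimodule $E$ subject to
$x^*y=\ip{x,y}$ for $x,y\in E$. The \emph{tensor algebra} $\cT_+(E)$ is
the closed subalgebra generated by $\cA$ and $E$. A
\emph{$*$-extendible representation} of $\cT_+(E)$ is the restriction of a
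nondegenerate $*$-representation $\sigma$ of $\cT(E)$ on a Hilbert space
$\cH$. We put
\[
 \fS=\overline{\sigma(\cT_+(E))}^{\,\wot},\qquad \fW=\sigma(\cT(E))'',
 \qquad M=\sigma(\cA)'',\qquad N=M',\qquad Z=M\cap N .
\]
The central support of a projection $p\in N$ is written $z(p)$. For
$x\in\cH$, $p_x\in N$ is the projection onto $[Mx]$.

There is a unique normal $*$-endomorphism $\theta$ of $N$ such that
$\theta(I)\cH=[\sigma(E)\cH]$ and $\theta(b)\sigma(x)=\sigma(x)b$ for
$x\in E$. For $k\ge0$, let
\[
 E_k=\{a\in\cB(\cH): ab=\theta^k(b)a \text{ for all } b\in N\}.
\]
Then $E_0=M$, $E_jE_k\subset E_{j+k}$ and $E_j^*E_{j+k}\subset E_k$. Also
$[E_kp\cH]=\theta^k(p)\cH$ for every projection $p\in N$. The space $E_k$
is the weak-$*$ closure of $\sigma(E^{\otimes k})$, as one sees by
multiplying on the left by an approximate unit for the compact operators
on $E^{\otimes k}$.

Every normal $*$-endomorphism of a von Neumann algebra $N$ arises in this
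way: take $\cA=N'$ and $E=E_1$. So our definitions and results apply to
arbitrary pairs $(N,\theta)$. The ampliation $\sigma^{(m)}$ corresponds to
$\theta\otimes\id$ on $\fM_m(N)$.

The invariant subspaces of $\fS$ are the ranges of the projections
$q\in N$ with $\theta(q)\le q$. If $\theta(q)=q$, then $q\in\fW'$. A
projection $w\in N$ is \emph{wandering} if $w\theta^k(w)=0$ for all
$k\ge1$. A vector $x$ is \emph{wandering} if $p_x$ is, that is, if
$\ip{ax,x}=0$ for all $a\in E_k$ and $k\ge1$. Each invariant projection
has the Wold decomposition
\begin{equation}\label{e:Wold}
 q=q_\infty+\sum_{k\ge0}\theta^k(w),\qquad
 \text{where } w=q-\theta(q) \text{ is wandering and }
 \theta(q_\infty)=q_\infty .
\end{equation}

Let $\cP$ be the graded algebra formed by the external algebraic direct
sum of the $E_k$. By a \emph{module} we mean a Hilbert space $\cL$ with an
action of $\cP$ by bounded operators, normal and unital on $M$, such that
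\[
 \ip{bx,ay}=\ip{(a^*b)x,y}\qquad(a\in E_j,\ b\in E_k,\ j\le k).
\]
An \emph{intertwiner} is a bounded $\cP$-linear map. We write
$\cL_1\hookrightarrow\cL_2$ if there is an isometric intertwiner from
$\cL_1$ into $\cL_2$. The space $\cH$ is a module. So is the
\emph{Fock space}
\[
 \cF_p=\bigoplus_{k\ge0}\theta^k(p)\cH\subset\ell^2(\bN)\otimes\cH
\]
of a projection $p\in N$, on which $a\in E_k$ acts by
$\lambda(a)=S^k\otimes a$, where $S$ is the unilateral shift. We write
$\cF=\cF_I$, identify $p\cH$ with the vectors of degree $0$ in $\cF_p$,
and also write $\lambda$ for the resulting representation of $\cT(E)$. The
gauge unitaries $\Gamma_t$, $t\in\bT$, multiply the $k$th summand by
$t^k$.

A closed $M$-invariant subspace $\cK$ of a module $\cL$ is
\emph{wandering} if $E_k\cK\perp\cK$ for $k\ge1$. In that case, every
$M$-linear isometry $V:p\cH\to\cK$ extends to an isometric intertwiner
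$\cF_p\to\cL$ by the rule $\lambda(a)\xi\mapsto aV\xi$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Absolute Continuity}\label{S:abs}

Call $r\in N$ \emph{integrable} if the partial sums of
$\sum_{k\ge0}\theta^k(rr^*)$ are bounded. The integrable elements form a
right ideal $\fn$ of $N$. It is invariant under $\theta$ and contains the
wandering projections. An intertwiner from $\cF$ to $\cH$ is determined by
its restriction to degree $0$, and so these intertwiners are exactly the
rows
\[
 X_r=\begin{bmatrix} r&\theta(r)&\theta^2(r)&\cdots\end{bmatrix},
 \qquad r\in\fn .
\]

\begin{defn}
Let $q_a\in N$ be the projection such that $q_aN$ is the strong closure of
$\fn$. Let $q_L$ be the supremum of the wandering projections. We say that
$\sigma$, or $\theta$, is \emph{absolutely continuous} if $q_a=I$,
\emph{conservative} if $q_L=0$, and \emph{regular} if $q_L=q_a$.
\end{defn}

Both projections are invariant, and $q_L\le q_a$. The range of $q_a$ is
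spanned by the ranges of the intertwiners, so it is the absolutely
continuous subspace of \cite[Theorem~2.7]{DLP} and \cite{MS3}. For free
semigroups and graphs, the range of $q_L$ is the type L part
\cite{K1,DDL}. Thus regularity has its established meaning in those cases.

An operator $T$ on $\cF$ is \emph{Toeplitz} if its matrix entries lie in
$N$ and satisfy $T_{i+1,j+1}=\theta(T_{ij})$. Equivalently,
$\lambda(a)^*T\lambda(b)=T\lambda(a^*b)$ for $a\in E_j$, $b\in E_k$ and
$j\le k$. So $X^*X$ is Toeplitz for every intertwiner $X$ with domain
$\cF$. Operators on $\cF_p$ are extended by $0$ on $\cF_{I-p}$.

The intertwiners of $\cF$ into itself are the lower triangular Toeplitz
operators. For $r\in\theta^k(I)N$, let $R_k(r)$ be the homogeneous
intertwiner whose $(k+j,j)$ entry is $\theta^j(r)$. Then
\[
 R_k(r)R_l(s)=R_{k+l}(\theta^l(r)s)\quad\text{and}\quad
 R_k(r)^*R_k(s)=R_0(r^*s).
\]

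The next two lemmas adapt \cite[Theorem~2.8 and Lemma~3.2]{DLP}.
Factorizations of this type go back to Popescu \cite{Pop}.

\begin{lem}\label{L:factor}
A positive invertible Toeplitz operator $T$ on $\cF_p$ equals $G^*G$ for
an invertible intertwiner $G$ of $\cF_p$.
\end{lem}

\begin{proof}
With the inner product $\ip{T\cdot,\cdot}$, the space $\cF_p$ becomes a
module $\cL$. Let $\cL_k$ consist of the vectors which vanish in degrees
less than $k$. The subspace $\cK=\cL\ominus\cL_1$ is wandering, and the
coordinate of degree $0$ is an invertible $M$-linear map of $\cK$ onto
$p\cH$. Polar decomposition gives an $M$-linear unitary $p\cH\to\cK$,
which extends to an isometric intertwiner $V:\cF_p\to\cL$. Since
$\cL_k=[E_k\cK]\oplus\cL_{k+1}$ and $\bigcap_k\cL_k=\{0\}$, $V$ is onto.
Take $G=V^{-1}$.
\end{proof}

\begin{lem}\label{L:span}
We have $q_L=z(q_L)\,q_a$.
\end{lem}

\begin{proof}
Let $w$ be wandering, $r\in\fn$ and $b\in N$. Since $X_w$ is isometric on
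$\cF_w$, the intertwiner $X=X_w+\ep X_{rbw}$ is bounded below there for
small $\ep>0$. Write $X^*X=G^*G$ as in Lemma~\ref{L:factor}. Then
$XG^{-1}$ is an isometric intertwiner, so the range of $X$ is spanned by
wandering vectors. Hence $rbw\cH\subset q_L\cH$. Varying $b$ and $w$ shows
that $z(q_L)r\cH\subset q_L\cH$. So $z(q_L)q_a\le q_L$, and the reverse
inequality is clear.
\end{proof}

\begin{defn}
A \emph{cycle} of length $k\ge1$ is an element $U\in E_k\cap N$ such that
$U^*U=UU^*$ is a non-zero projection $z\in Z$, called its \emph{support}.
The cycle is \emph{regular} if the inner automorphism $\Ad U$ of $Nz$ is
regular.
\end{defn}

Note that $U^lbU^{*l}=z\theta^{kl}(b)$ for $b\in N$ and $l\ge1$.
Regularity of $U$ depends only on the algebra $Mz$ and the unitary $U$
commuting with it. Proposition~\ref{P:mult} expresses it by a multiplicity
function.

\begin{lem}\label{L:cycleac}
If $U$ is a cycle with support $z$, then the absolutely continuous
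projection of $\Ad U$ is $zq_a$.
\end{lem}

\begin{proof}
If $r\in\fn$, the formula above shows that $zr$ is integrable for $\Ad U$.
Conversely, suppose that $r\in Nz$ and $\sum_lU^lrr^*U^{*l}\le C$. Put
$h_n=\sum_{l=0}^n\theta^{kl}(rr^*)$. Then $zh_n\le C$ and
$(I-z)h_n=(I-z)\theta^k(h_{n-1})$. By induction $h_n\le C$ for all $n$,
and therefore $\sum_j\theta^j(rr^*)\le kC$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Wandering vectors and absolute continuity}\label{S:wander}

This section is devoted to the following result.

\begin{thm}\label{T:core}
An absolutely continuous representation on a non-zero Hilbert space has a
non-zero wandering vector or a cycle.
\end{thm}

We begin with some properties of a conservative endomorphism $\theta$. By
\eqref{e:Wold}, every invariant projection is fixed. In particular
$\theta$ is unital, and $[\cP x]=[\fW x]$ for every $x\in\cH$. Also
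$\theta$ is injective, since a projection in its kernel is wandering. Let
$Z_0=\{z\in Z:\theta(z)=z\}$, which lies in the centre of $\fW$. For
$b\in N$, let $e(b)$ be the least projection $e\in Z_0$ with $eb=b$.

\begin{lem}\label{L:cons}
Let $\theta$ be conservative, let $p\in N$ be a non-zero projection, and
let $k\ge1$.
\begin{enumerate}
\item $e(p)=\bigvee_{l\ge0}z(\theta^l(p))=\bigvee_{l\ge0}\theta^l(z(p))$.
Hence if $p'\in N$ is a projection with $e(p)p'\ne0$, then some
$\theta^l(p)Np'$ contains a non-zero partial isometry.
\item If $z\in Z$ is a projection and $\theta^k(z)\le z$, then
$\theta^k(z)=z$.
\item If $v\in N$ satisfies $v^*v=p$ and $vbv^*=\theta^k(b)$ for all
$b\in pNp$, then there is a cycle of length $k$ with support $z(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $z(q)$ is the supremum of the unitary conjugates of $q$, one
always has $\theta(z(q))\le z(\theta(q))$. So the central support of an
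invariant projection is invariant, and here it is fixed. This gives the
first equality. The projection $q=\bigvee_l\theta^l(z(p))$ is fixed. Hence
$z(I-q)$ is fixed. It is orthogonal to $z(p)$, and thus to $q$. So $q$ is
central, and $q=e(p)$.

(2) The projections $\theta^j(z)$ commute with each other. The operator
$h=\sum_{j=0}^{k-1}\theta^j(z)$ therefore commutes with $\theta(h)$, and
$\theta(h)\le h$. So the spectral projections $1_{[s,\infty)}(h)$ are
invariant, hence fixed. Thus $0=h-\theta(h)=z-\theta^k(z)$.

(3) Choose partial isometries $s_i\in Np$ with $\sum s_is_i^*=z:=z(p)$,
and put $U=\sum\theta^k(s_i)vs_i^*$. Then $U^*U=z$ and
$UU^*=\theta^k(z)$. For $b\in N$,
\[
 Ub=\sum_{i,j}\theta^k(s_i)\,v\,(s_i^*bs_j)\,s_j^*
   =\sum_{i,j}\theta^k(s_is_i^*bs_j)\,v\,s_j^*=\theta^k(b)U .
\]
As $\theta^k(z)\sim z$ and $z$ is central, $\theta^k(z)\le z$. Now
apply (2).
\end{proof}

\emph{For the rest of this section we suppose that $\cH\ne\{0\}$ and that
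$\theta$ is absolutely continuous and conservative, with no cycles.} We
shall reach a contradiction. These hypotheses pass to $e\cH$ for every
non-zero projection $e\in Z_0$. So we may also assume that $Z_0$ is
countably decomposable.

The first step is an averaging argument. It is related to the weak
relative Dixmier property \cite{Mar}, but is more elementary because
C*-convex combinations are allowed.

\begin{lem}\label{L:average}
Let $\fK$ be a \wot-closed convex cone of positive Toeplitz operators on
$\cF$ such that $R^*\fK R\subset\fK$ for every homogeneous intertwiner
$R$. If $T\in\fK$, then $\lambda(e(T_{00}))\in\fK$.
\end{lem}

\begin{proof}
Given $l_i\ge0$ and $s_i\in N$ with $\sum s_i^*s_i\le I$, the map
$\Psi(T)=\sum R_{l_i}(s_i)^*TR_{l_i}(s_i)$ is contractive and preserves
$\fK$. Moreover
\begin{equation}\label{e:Psi}
 \Psi(T)_{k0}=\sum_i\theta^k(s_i)^*\,\theta^{l_i}(T_{k0})\,s_i .
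\end{equation}
It suffices to show that $\lambda(e(p))\in\fK$ for
$p=1_{[\delta,\infty)}(T_{00})$ and $\delta>0$. Conjugating by
$R_0(pT_{00}^{-1/2})$, we may assume that $T_{00}=p$. By
Lemma~\ref{L:cons}(1) and maximality, there are partial isometries
$s_i\in\theta^{l_i}(p)N$ with $\sum s_i^*s_i=e(p)$. Then
$\Psi(T)_{00}=e(p)$. After cutting down by $e(p)$, we may thus assume that
$T_{00}=I$, and we must show that $I\in\fK$.

{From} now on use only maps $\Psi$ with $\sum s_i^*s_i=I$. They preserve
the weak-$*$ compact convex set
$\{T'\in\fK:T'_{00}=I,\ \|T'\|\le\|T\|\}$. Let $\cD$ be a minimal
non-empty compact convex invariant subset. Fix $k\ge1$. We will find
$T'\in\cD$ with $T'_{k0}=0$. By \eqref{e:Psi} and minimality, this entry
then vanishes on all of $\cD$. Since $k$ is arbitrary, $\cD=\{I\}$ will
follow.

Inside $\{T'_{k0}:T'\in\cD\}$, choose a minimal non-empty compact convex
set $\cD'$ which is invariant under the maps
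$r\mapsto\sum\theta^k(s_i)^*rs_i$. We claim that $\cD'$ is a single point.
For each central projection $z$, the function $r\mapsto\|rz\|$ is convex
and lower semicontinuous, and is not increased by these maps. So it is
constant on $\cD'$. Given a projection $f\in N$, use partial isometries
$s_i\in fN$ with $\sum s_i^*s_i=z(f)$, together with $I-z(f)$. This yields
\[
 \|rz(f)\|\le\|rf\|\qquad(r\in\cD').
\]
Let $f_1=1_{[0,\alpha]}(|r|)$ and $f_2=1_{[\beta,\infty)}(|r|)$ with
$\alpha<\beta$. If $z=z(f_1)z(f_2)$ were non-zero, we would have
$\beta\le\|rz\|\le\|rzf_1\|\le\alpha$. So $z=0$ for all $\beta>\alpha$,
and $f_1$ is central. Hence $|r|$ is central, and is therefore determined
by the numbers $\|rz\|$. Thus $r^*r$ is constant on the convex set $\cD'$,
and the parallelogram law shows that $\cD'=\{r\}$. In particular
$\theta^k(u)^*ru=r$ for all unitaries $u\in N$, so that $r\in E_k\cap N$.

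Let $p'\in N$ be any non-zero projection, and put $e=e(p')$. The polar
part $v$ of $re$ lies in $E_k\cap N$. It is not unitary on $e\cH$, because
there are no cycles. If $v^*v\ne e$, put $p''=e-v^*v$ and $R'=R_0(p'')$.
Otherwise put $p''=e-vv^*$ and $R'=R_k(p'')$. In both cases
$R'^*R_k(r)R'=0$. As $0\ne e(p'')\le e(p')$, Lemma~\ref{L:cons}(1) gives a
non-zero partial isometry $s\in\theta^l(p'')Np'$. Then $R=R'R_l(s)$ has
the form $R_{l'}(s)$, with $s^*s\le p'$ and $R^*R_k(r)R=0$. A maximal
family of such $s$ with orthogonal initial projections therefore has
$\sum s_i^*s_i=I$. If $T'\in\cD$ and $T'_{k0}=r$, the corresponding map
satisfies $\Psi(T')_{k0}=0$.
\end{proof}

Next we consider functionals on the operator system
$\cS=\lambda(\cP)+\lambda(\cP)^*\subset\cB(\cF)$. Note that
$\lambda(a)^*\cS\lambda(b)\subset\cS$ for $a,b\in\cP$. For vectors $x,y$
in a module, define
\[
 [x\otimes y](\lambda(a)+\lambda(b)^*)=\ip{ax,y}+\ip{x,by}
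 \quad\text{and}\quad \omega_x=[x\otimes x].
\]
Then $[bx\otimes ay]=[x\otimes y](\lambda(a)^*\,\cdot\,\lambda(b))$ and
$\|[x\otimes y]\|=\|[y\otimes x]\|$. Since $\theta$ is unital,
$\lambda(a)+\lambda(b)^*$ is a classical block Toeplitz operator on
$\ell^2(\bN)\otimes\cH$, and the value of its symbol at $1$ is $a+b^*$. So
$\|[x\otimes y]\|\le\|x\|\,\|y\|$ in any direct sum of copies of $\cH$ and
$\cF$.

Let $\cS_*$ be the space of restrictions to $\cS$ of normal functionals on
$\cB(\cF)$. Ces\`aro means for the gauge action show that the ball of
$\cS$ is weak-$*$ dense in the ball of its weak-$*$ closure. Hence $\cS_*$
is isometrically the predual of that closure. In particular it is norm
closed, and each $\varphi\in\cS_*$ has a normal extension of norm at most
$2\|\varphi\|$. If $\varphi$ is hermitian, the Jordan decomposition of a
hermitian extension gives vectors $\eta_i\in\cF$ with
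\begin{equation}\label{e:Jordan}
 \varphi\le\sum_i\omega_{\eta_i}\quad\text{and}\quad
 \sum_i\|\eta_i\|^2\le2\|\varphi\| .
\end{equation}

For a positive Toeplitz operator $T$ and $\eta\in\cF$, put
\[
 \omega^T_\eta(\lambda(a)+\lambda(b)^*)=\ip{Ta\eta,\eta}+\ip{T\eta,b\eta}.
\]
If $G^*G=I+T$, then $\omega^T_\eta=\omega_{G\eta}-\omega_\eta$. So
$\omega^T_\eta$ lies in $\cS_*$, depends continuously on $\eta$, and
satisfies
$\omega^T_{a\eta}=\omega^T_\eta(\lambda(a)^*\,\cdot\,\lambda(a))$. For
intertwiners $X$ and $R$ we have $\omega^{X^*X}_\eta=\omega_{X\eta}$ and
$\omega_\eta^{R^*TR}=\omega^T_{R\eta}$. Absolute continuity and
polarization now show that $[x\otimes y]\in\cS_*$ for all $x,y\in\cH$.

If $\eta$ is supported in degrees at most $d$, then
\begin{equation}\label{e:cont}
 \|\omega^T_\eta-\omega^{T'}_\eta\|\le(2d+3)\,\|\eta\|\,\|(T-T')\eta\| .
\end{equation}
Indeed, let $s=\lambda(a)+\lambda(b)^*$ be a contraction, where $b$ has no
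constant term. Its homogeneous terms are contractions, and those of degree
less than $-d$ annihilate $\eta$. The same is true of $s^*$. So
$\|a\eta\|\le(d+1)\|\eta\|$ and $\|b\eta\|\le(d+2)\|\eta\|$.

\begin{defn}
Let $\cL$ be a closed submodule of a direct sum of copies of $\cH$ and
$\cF$. Let $\cC(\cL)$ consist of those $\psi\in\cS_*$ such that, for every
finite set $F\subset\cL$ and every $\ep>0$, there is $u\in\cL$ with
\[
 \|\omega_u-\psi\|<\ep\quad\text{and}\quad
 \|[u\otimes y]\|<\ep\ \text{ for all } y\in F .
\]
\end{defn}

This is a positive version of the approximate factorization used in
\cite{Ber,K2}. The set $\cC(\cL)$ is norm closed and invariant under
$\psi\mapsto\psi(\lambda(a)^*\,\cdot\,\lambda(a))$. It is a convex cone:
to approximate $\psi_1+\psi_2$, use $u_1+u_2$, where $u_2$ is chosen after
adjoining $u_1$ to $F$.

\begin{prop}\label{P:Brown}
Let $T$ be a positive Toeplitz operator with $\omega^T_\eta\in\cC(\cL)$
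for all $\eta\in\cF$. Then $\cF_{p_\xi}\hookrightarrow\cL$ for every
$\xi\in e(T_{00})\cH$.
\end{prop}

\begin{proof}
The operators satisfying the hypothesis form a convex cone $\fK$ with
$R^*\fK R\subset\fK$ for all intertwiners $R$. By \eqref{e:cont} it is
strongly closed, hence \wot-closed. Cut down by $e(T_{00})$. Then
$I\in\fK$ by Lemma~\ref{L:average}. So $\cC(\cL)$ contains every
functional $\sum\omega_{\eta_i}$ with $\sum\|\eta_i\|^2<\infty$.

Regard $\xi$ as a vector of degree $0$ in $\cF$, and assume that
$\|\xi\|\le1$. We construct $x_j\in\cL$ and $\psi_j\in\cC(\cL)$ with
\[
 \omega_\xi\le\omega_{x_j}+\psi_j,\qquad\|\psi_j\|\le4^{-j},\qquad
 \|x_{j+1}-x_j\|^2\le2\cdot4^{-j}.
\]
Start with $x_0=0$ and $\psi_0=\omega_\xi$. Given $x_j$ and $\psi_j$,
choose $u\in\cL$ with $\|u\|^2\le2\cdot4^{-j}$ so that
\[
 \varphi=\omega_{x_j}+\psi_j-\omega_{x_j+u}
  =(\psi_j-\omega_u)-[u\otimes x_j]-[x_j\otimes u]
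\]
has norm at most $4^{-j-1}/2$. Put $x_{j+1}=x_j+u$, and let
$\psi_{j+1}\ge\varphi$ be given by \eqref{e:Jordan}.

The limit $x=\lim x_j$ satisfies $\omega_\xi\le\omega_x$. So
$ax\mapsto\lambda(a)\xi$ defines a contractive intertwiner $Y$ of
$[\cP x]$ onto a dense subspace of $\cF_{p_\xi}$. The adjoint $Y^*$ is
injective and $M$-linear, and $Y^*p_\xi\cH$ is orthogonal to
$E_k[\cP x]$ for $k\ge1$. Thus the polar part of $Y^*|_{p_\xi\cH}$ is an
$M$-linear isometry onto a wandering subspace of $\cL$.
\end{proof}

We apply this proposition three times: to an infinite ampliation, to a
direct sum of Fock spaces, and finally inside $\cH$.

\begin{lem}\label{L:cyclic}
Let $p\in N$ be a projection with $e(p)=I$. Then the vectors $X\eta$,
where $X:\cF_p\to\cH$ is an intertwiner and $\eta\in\cF_p$, form a dense
subset of $\cH$.
\end{lem}

\begin{proof}
As $Z_0$ is abelian and countably decomposable, it has a separating vector
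$x_0\in p\cH$. Let $f\in M$ be the projection onto $[Nx_0]$. Then
$[Mf\cH]=z(p_{x_0})\cH$, and so $[\cP f\cH]=\cH$ by
Lemma~\ref{L:cons}(1). Thus $f$ has central support $I$ in $\fW$. Fix
$y\in\cH$, and let $g\in\fW$ be the projection onto $[\fW'y]$. We claim
that $g\precsim f$ in $\fW$.

If not, there is a non-zero central projection $c$ of $\fW$ with
$cf\precsim cg$. Then $cf\ne0$, and the algebra $cf\fW cf$ has a
separating vector in $cf\cH$. Every normal state of a von Neumann algebra
with a separating vector is a vector state \cite[Theorem~7.2.3]{KR}. Hence
every normal state of $\fW$ supported under $cf$ is given by a vector in
$\cH$.

Choose $x\in cf\cH$ and $r\in c\,\fn\subset\fn$ with $rx\ne0$. Put
$\cL=(c\cH)^{(\infty)}$ and $T=X_r^*X_r$. Placing $X_r\eta$ in a distant
coordinate shows that $\omega^T_\eta\in\cC(\cL)$ for all $\eta$. The
vector $\xi=e(r^*r)x$ is non-zero and lies in $f\cH$. By
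Proposition~\ref{P:Brown}, there is an isometric intertwiner
$V:\cF_{p_\xi}\to\cL$. The functional on $\fW$ given by $V\xi$ is
supported under $cf$, and it vanishes on $E_k$ for $k\ge1$. A vector in
$\cH$ which represents it is non-zero and wandering. This contradiction
proves the claim.

So there is $v\in\fW$ with $v^*v=g$ and $vv^*\le f$. Then $vy\in[Nx_0]$,
and $y=v^*vy$ belongs to $[\fW vy]=[\cP vy]$. Since $\fn$ is strongly
dense in $N$, $y$ is a limit of vectors $arx_0=X_{rp}\lambda(a)x_0$ with
$a\in\cP$ and $r\in\fn$.
\end{proof}

\begin{lem}\label{L:mult}
If $p\in N$ is a projection with $e(p)=I$, then
$\cF_{p_\xi}^{(\infty)}\hookrightarrow\cF_p$ for every $\xi\in\cH$.
\end{lem}

\begin{proof}
Let $e\in Z_0$ be a non-zero projection. We claim that some
$\theta^k(ep)$, $k\ge0$, has orthogonal subprojections $p_1,p_2$ with
$e(p_1)=e(p_2)\ne0$. Otherwise every subprojection $p'$ of $\theta^k(ep)$
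equals $e(p')\theta^k(ep)$. As $ep$ is not wandering, $\theta^k(ep)ep\ne0$
for some $k\ge1$. Let $v$ be the polar part of this operator, and let
$e'=e(v)$. Then $v^*v=e'p$, $vv^*=\theta^k(e'p)$ and $e'pNp=Z_0e'p$. So
Lemma~\ref{L:cons}(3) produces a cycle, and the claim follows.

For such a pair, $R_k(p_1+p_2)$ embeds $\cF_{p_1}\oplus\cF_{p_2}$ in
$\cF_p$. Summing over a maximal family of pairs for which the projections
$e(p_1)$ are orthogonal, we get such an embedding with $e(p_1)=e(p_2)=I$.
By iteration, there are projections $p_i$ with $e(p_i)=I$ and
\[
 \cL:=\bigoplus_{i\ge1}\cF_{p_i}\hookrightarrow\cF_p .
\]

Let $X:\cF_{p_i}\to\cH$ be an intertwiner, and write $X^*X+\ep I=G^*G$ on
$\cF_{p_i}$. Then $\omega_{G\eta}=\omega_{X\eta}+\ep\omega_\eta$. So by
Lemma~\ref{L:cyclic}, for each $y\in\cH$ and each $i$, $\omega_y$ is a
norm limit of functionals $\omega_u$ with $u\in\cF_{p_i}$. Taking $i$
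large shows that $\omega_y\in\cC(\cL)$. Hence Proposition~\ref{P:Brown}
applies to $T=X_r^*X_r$ for every $r\in\fn$. We can arrange that $e(r)=I$,
by summing a maximal family of non-zero $r_j\in\fn$ with
$\|X_{r_j}\|\le1$ and with the $e(r_j)$ orthogonal. Thus
$\cF_{p_\xi}\hookrightarrow\cL\hookrightarrow\cF_p$. Finally, apply this
conclusion with each $p_i$ in place of $p$.
\end{proof}

We now have the isometries needed for Bercovici's device. As in \cite{K2},
they must be adapted to the functionals that we wish to make small.

\begin{proof}[Proof of Theorem~\ref{T:core}]
The right ideal $\fn$ contains a non-zero projection, and hence one of the
form $p_0=p_x$ with $x\ne0$. Choose $\delta>0$ so that $X=\delta X_{p_0}$
has norm less than $1$. Write $\frac12(I\pm X^*X)=G_\pm^*G_\pm$ on
$\cF_{p_0}$. The column $G$ with entries $G_+$ and $G_-$ is an isometric
intertwiner of $\cF_{p_0}$ into $\cF_{p_0}^{(2)}$. With $J=I\oplus(-I)$ we
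have $X^*X=G^*JG$, and so
\begin{equation}\label{e:XG}
 [X\eta\otimes X\zeta]=[G\eta\otimes JG\zeta]
 \qquad(\eta,\zeta\in\cF_{p_0}).
\end{equation}
Let $G_k$ be the homogeneous part of $G$ of degree $k$. Then
$G_k^*G_k=R_0(b_k)$, where $b_k\ge0$ and $\sum_kb_k=p_0$.

We need this series to converge in norm, which is arranged by an Egorov
argument (compare \cite{Sai}). Choose $1\le n_k\uparrow\infty$ with
$\sum n_k\ip{b_kx,x}<\infty$. The closed positive form
$\sum n_k\ip{b_k\cdot,\cdot}$ on $p_0\cH$ has non-zero domain, and is
invariant under the unitaries of $M$. So it is bounded on the range of a
non-zero spectral projection $p\in N$ with $p\le p_0$. Consequently
\begin{equation}\label{e:tail}
 \ep_K:=\Big\|\sum_{k>K}pb_kp\Big\|^{1/2}\longrightarrow0 .
\end{equation}
After cutting down, we may assume that $e(p)=I$. Put $\cL=[X\cF_p]$.

By Lemma~\ref{L:mult}, there are isometric intertwiners
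$V_k:\cF_{p_0}^{(2)}\to\cF_p$ for $k\ge0$, and $R':\cF_p\to\cF_p$, all
with mutually orthogonal ranges. Then $R=\sum_kV_kG_k|_{\cF_p}$ is an
isometric intertwiner of $\cF_p$ whose range is orthogonal to that of
$R'$. Fix a unit vector $\xi\in p\cH\subset\cF_p$, and put
\[
 Y_m=\frac1{\sqrt m}\sum_{j=1}^mR^jR'\quad\text{and}\quad\eta_m=Y_m\xi .
\]
Each $Y_m$ is an isometric intertwiner, and
$\|R\eta_m-\eta_m\|\le2/\sqrt m$.

We have $\|[\eta_m\otimes\zeta]\|\to0$ for every $\zeta\in\cF_p$. Indeed,
if $\zeta=(I-R)\zeta'$, then
$[\eta_m\otimes\zeta]=[(R\eta_m-\eta_m)\otimes R\zeta']$. If
$R\zeta=\zeta$, then $[R^jR'\xi\otimes\zeta]=[R'\xi\otimes R\zeta]=0$.
Vectors of these two kinds span a dense subspace. It follows that
\begin{equation}\label{e:escape}
 \lim_{m\to\infty}\|[G_k\eta_m\otimes\zeta]\|
 =\lim_{m\to\infty}\|[R\eta_m\otimes V_k\zeta]\|=0
 \qquad(k\ge0,\ \zeta\in\cF_{p_0}^{(2)}).
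\end{equation}

The vectors $X\eta_m$ might be small, so we rotate them. For $t\in\bT$,
the operator $X_{m,t}=X\Gamma_tY_m\Gamma_t^*$ is a contractive intertwiner
from $\cF_p$ to $\cL$. Put $u_{m,t}=X_{m,t}\xi=X\Gamma_t\eta_m$. The
diagonal of $X^*X$ is $\delta^2R_0(p_0)$, so
$\int_\bT\|u_{m,t}\|^2\,dt=\delta^2$, where $dt$ is normalized Lebesgue
measure. As $\|u_{m,t}\|\le1$, we have $\|u_{m,t}\|^2\ge\delta^2/2$ on a
set of measure at least $\delta^2/2$. On the other hand, the function
$t\mapsto\Gamma_t^*G\Gamma_t\eta_m$ has Fourier series
$\sum_kt^{-k}G_k\eta_m$, and $\Ad\Gamma_t$ preserves $\cS$. So
\eqref{e:XG} and Parseval's identity give, for $\zeta\in\cF_p$,
\[
 \int_\bT\|[u_{m,t}\otimes X\zeta]\|\,dt\le
 \sum_{k\le K}\int_\bT\|[G_k\eta_m\otimes\Gamma_t^*JG\zeta]\|\,dt
 +\ep_K\|\zeta\| .
\]
By \eqref{e:tail}, \eqref{e:escape} and bounded convergence, the left side
tends to $0$ as $m\to\infty$.

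We can therefore select from the $X_{m,t}$ a net $X_\alpha$ such that
$u_\alpha=X_\alpha\xi$ satisfies
\[
 \|u_\alpha\|^2\ge\delta^2/2\quad\text{and}\quad
 \|[u_\alpha\otimes y]\|\to0\ \text{ for all } y\in\cL .
\]
Pass to a subnet so that $X_\alpha^*X_\alpha$ converges \wot\ to a
positive Toeplitz contraction $T$. Then $\ip{T\xi,\xi}\ge\delta^2/2$. The
vectors $h_\alpha=(X_\alpha^*X_\alpha-T)\xi$ have norm at most $1$ and
tend weakly to $0$. Given a finite set $F\subset\cL$ and $n\ge1$, choose
$\alpha_1,\dots,\alpha_n$ successively so that
\[
 |\ip{h_{\alpha_i},h_{\alpha_j}}|\le n^{-1},\qquad
 \|[u_{\alpha_i}\otimes u_{\alpha_j}]\|\le n^{-2},\qquad
 \|[u_{\alpha_i}\otimes y]\|\le n^{-2}
\]
for $j<i$ and $y\in F$. Put $u=n^{-1/2}\sum_iu_{\alpha_i}$. Then
$\|[u\otimes y]\|\le1/n$ for $y\in F$, and by \eqref{e:cont},
\[
 \|\omega_u-\omega^T_\xi\|\le
 3\Big\|\frac1n\sum_ih_{\alpha_i}\Big\|+\frac1n
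 \le3\sqrt{2/n}+\frac1n .
\]
Hence $\omega^T_\xi\in\cC(\cL)$. It follows that
$\omega^T_\eta\in\cC(\cL)$ for all
$\eta\in[\lambda(\cP)\xi]=\cF_{p_\xi}$. So Proposition~\ref{P:Brown}
applies to $R_0(p_\xi)TR_0(p_\xi)$, whose $(0,0)$ entry is non-zero. It
yields a non-zero wandering vector in $\cL\subset\cH$, which is the
desired contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycles and regularity}\label{S:cycles}

We now drop the standing hypotheses of the last section. We first describe
the absolutely continuous conservative endomorphisms, and then apply the
results to the gap between $q_L$ and $q_a$ in an arbitrary representation.

\begin{lem}\label{L:auto}
Let $\theta$ be absolutely continuous and conservative. Then $\theta$ is
an automorphism. If there is a cycle of length $k$, then there is one of
length $k$ with support in $Z_0$.
\end{lem}

\begin{proof}
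Let $U$ be a cycle of length $k$ with support $z$. Then
$z\le\theta^k(z)$, and equality holds by Lemma~\ref{L:cons}(2) applied to
$I-z$. So $\theta^k=\Ad U$ on $Nz$, and $\theta^k(U)=U$. For $b\in N$, the
injective map $\theta^{k-1}$ annihilates both $\theta(z)b-b\theta(z)$ and
$\theta(U)b-\theta^k(b)\theta(U)$. Thus $\theta(U)$ is a cycle of length
$k$ with support $\theta(z)$. Patching together central pieces of
$U,\dots,\theta^{k-1}(U)$ gives a cycle of length $k$ with support $e(z)$.

By Theorem~\ref{T:core} and maximality, $I$ is a sum of projections in
$Z_0$ which support cycles. On each summand some power of $\theta$ is
inner. So $\theta$ is onto.
\end{proof}

\begin{lem}\label{L:ampl}
If $\theta$ is absolutely continuous and conservative, then
$\theta\otimes\id$ is conservative on $\fM_m(N)$ for every finite $m$.
\end{lem}

\begin{proof}
Write $\tilde N=\fM_m(N)$, and continue to write $\theta$ for the
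automorphism $\theta\otimes\id$. Its fixed point algebra $Q$ contains the
matrix units $e_{ij}$. The least projection of $Z_0$ above a projection
$p\in\tilde N$ is $e(p)=\bigvee_{j\in\bZ}z(\theta^j(p))$. For a wandering
projection $w\in\tilde N$, put $\hat w=\sum_{j\in\bZ}\theta^j(w)\in Q$.

Suppose that $\tilde N$ has non-zero wandering projections. We will find
one such that $\hat w\precsim e_{11}$ in $Q$. Conjugating $w$ by the
partial isometry involved then gives a non-zero wandering projection in
$N$, a contradiction.

Suppose first that every non-zero wandering $w$ has orthogonal
subprojections $w_1,w_2$ with $e(w_1)e(w_2)\ne0$. After shrinking them,
there are $j\in\bZ$ and $v\ne0$ with $v^*v=w_1$ and $vv^*=\theta^j(w_2)$.
Then $\sum_{i\in\bZ}\theta^i(v)\in Q$ implements an equivalence between
the orthogonal subprojections $\hat w_1$ and $\hat w_2$ of $\hat w$. By
iteration, there is a non-zero wandering $w$ such that $Q$ contains $m$
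orthogonal projections equivalent to $\hat w$. Then
$\hat w\precsim e_{11}$. On the finite summand of $Q$ this follows from
the centre-valued trace, and on the properly infinite summand
$e_{11}\sim I$.

Otherwise there is a non-zero wandering $w$ with $w\tilde Nw=Z_0w$. We
show that $\hat wQ\hat w$ is abelian. This suffices, since $e_{11}$ has
central support $I$ in $Q$. Conjugation by $\sum_jt^j\theta^j(w)$ defines
an action of $\bT$ on $\hat wQ\hat w$ whose fixed point algebra
$Z_0\hat w$ is central. The homogeneous elements for this action generate
the algebra. Each has a central modulus, and its polar part is unitary on
a central summand. So it is enough to compare homogeneous unitaries $a$
and $b$, of degrees $i$ and $j$, on a common central summand. Some product
$c=a^\mu b^\nu$ has degree $\gcd(i,j)$. Both $a$ and $b$ are central
multiples of powers of $c$, and so they commute.
\end{proof}

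A power of a conservative automorphism need not be conservative. But the
least inner power is.

\begin{lem}\label{L:power}
Let $\theta$ be absolutely continuous and conservative. Suppose that $U$
is a cycle of length $k$ with support $I$, and that there is no shorter
cycle. Then $\theta^k=\Ad U$ is conservative.
\end{lem}

\begin{proof}
Let $\fR$ be the von Neumann algebra of bounded matrices
$(T_{ij})_{i,j\in\bZ}$ over $N$ with $T_{i+1,j+1}=\theta(T_{ij})$. It
contains $D(b)=\diag(\theta^j(b))$ for $b\in N$. Let $\beta$ be
conjugation by $\diag(\rho^j)$, where $\rho$ is a primitive $k$th root of
unity.

Let $T$ be central in $\fR$. Then $T_{j0}b=\theta^j(b)T_{j0}$ for
$b\in N$. If $j=lk+i$ with $0<i<k$, then $U^{-l}T_{j0}\in E_i\cap N$. As
$\theta$ is onto, the polar part of this element has central initial and
final projections, which must be equal. It is not a cycle, so $T_{j0}=0$.
Thus $\beta$ fixes the centre of $\fR$. It follows that $\beta(f)\sim f$
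for every projection $f\in\fR$. Indeed, on a central summand where
$f\precsim\beta(f)$ we have
$f\precsim\beta(f)\precsim\dots\precsim\beta^k(f)=f$, and similarly where
$\beta(f)\precsim f$.

Let $w$ be wandering for $\theta^k$. The row $X=(\theta^j(w))_{j\in\bZ}$
is bounded, $X^*X\in\fR$, and $\frac1k\sum_{i=1}^k\beta^i(X^*X)=D(w)$. Let
$X=V|X|$ be the polar decomposition, and let $f=V^*V$. Then
$D(w)=\bigvee_i\beta^i(f)$. So there are partial isometries
$R_1,\dots,R_k\in f\fR$ with $\sum R_i^*R_i=D(w)$. The bounded rows of the
form $(\theta^j(v))_{j\in\bZ}$ make up a weakly closed right $\fR$-module.
Hence $VR_i=(\theta^j(v_i))_{j\in\bZ}$ for some $v_i\in N$, and
\[
 \sum_{i=1}^kv_i^*\theta^j(v_i)=\delta_{j0}\,w .
\]
Thus the column $(v_i)$ is a partial isometry whose range projection is
wandering in $\fM_k(N)$. By Lemma~\ref{L:ampl}, $w=0$.
\end{proof}

\begin{thm}\label{T:regular}
Let $\sigma$ be a $*$-extendible representation of $\cT_+(E)$.
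\begin{enumerate}
\item For finite $m$, every wandering vector of $\sigma^{(m)}$ lies in
$(q_L\cH)^{(m)}$.
\item $\sigma$ is regular if and only if each of its cycles is regular.
\item If $\sigma$ is not regular, it has a cycle whose support $z$
satisfies $zq_L=0$ and $zq_a\ne0$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $z_0=I-z(q_L)$, and define an endomorphism of $Nz_0$ by
$\theta_0(b)=z_0\theta(b)$. Since $z(q_L)$ is invariant,
$\theta_0^k(z_0b)=z_0\theta^k(b)$ for all $b\in N$. A wandering projection
for $\theta_0$ is thus wandering for $\theta$, and so $\theta_0$ is
conservative. By Lemma~\ref{L:span}, $d:=q_a-q_L=z_0q_a$. This projection
is invariant for $\theta_0$, hence fixed. The restriction $\theta_1$ of
$\theta_0$ to $dNd$ is conservative. It is absolutely continuous, because
$z_0rd$ is integrable for $\theta_1$ whenever $r\in\fn$.

(1) A wandering projection $w\in\fM_m(N)$ has entries in $\fn$, so
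$w\le q_a^{(m)}$. Then $z_0^{(m)}w$ is wandering for $\theta_1\otimes\id$,
and is $0$ by Lemma~\ref{L:ampl}. Hence $w\le q_L^{(m)}$.

(2) and (3). Let $\sigma$ be regular, and let $U$ be a cycle with support
$z$. If $w$ is wandering, then $zw$ is wandering for $\Ad U$. These
projections have supremum $zq_a$, so $U$ is regular by
Lemma~\ref{L:cycleac}.

Now suppose that $d\ne0$. By Theorem~\ref{T:core} and Lemma~\ref{L:auto},
$\theta_1$ has a cycle of least possible length $k$ whose support $d'$ is
fixed by $\theta_1$. By Lemma~\ref{L:power}, $\theta_1^k$ is conservative
on $d'Nd'$. Put $z=z(d')\le z_0$, so that $zq_L=0$ and $zq_a=zd=d'$.
Lemma~\ref{L:cons}(3) gives a cycle $U$ for $\theta_0$ of length $k$ with
support $z$. It is also a cycle for $\theta$, because
$Ub=\theta_0^k(z_0b)U=\theta^k(b)U$ for $b\in N$. By
Lemma~\ref{L:cycleac}, the absolutely continuous projection of $\Ad U$ is
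$d'\ne0$. Any wandering projection for $\Ad U$ lies in $d'Nd'$, where
$\Ad U=\theta_1^k$, and hence is $0$. So $U$ is not regular.
\end{proof}

Part (1) gives a structure theorem in which the analytic part is spanned
by wandering vectors. For free semigroups this is due to \cite{DKP} and
\cite{K1}, and for graphs to \cite{DDL}.

\begin{cor}\label{C:structure}
For every $*$-extendible representation, $\fW q_L^\perp\subset\fS$, and
hence $\fS=\fW q_L^\perp+\fS q_L$. In particular, if $\fS$ is not
self-adjoint, then it has a non-zero wandering vector.
\end{cor}

\begin{proof}
The unitaries of $\fW'$ permute the wandering vectors, so $q_L\in\fW$. Let
$T\in\fW q_L^\perp$, and let $q$ be an invariant projection for
$\sigma^{(m)}$. In the decomposition \eqref{e:Wold}, $q_\infty$ commutes
with $T^{(m)}$, and $T^{(m)}(q-q_\infty)=0$ by
Theorem~\ref{T:regular}(1). So $q$ is invariant for $T^{(m)}$. Thus
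$T^{(m)}x\in[\fS^{(m)}x]$ for all $m$ and all $x\in\cH^{(m)}$, which means
that $T\in\fS$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A Kaplansky Density Theorem}\label{S:Kap}

A $*$-extendible representation of $\cT_+(E)$ need not be isometric. We
therefore state the density theorem for the image of the unit ball, which
is the stronger assertion. For $\fA_n$ with $n\ge2$ there is no
difference. We first record the form of von Neumann's inequality that we
need.

\begin{lem}\label{L:vN}
If $q$ is an invariant projection and $a\in\cP$, then
$\|a|_{q\cH}\|\le\|\lambda(a)|_{\cF_q}\|$.
\end{lem}

\begin{proof}
Let $a=\sum a_k$ with $a_k\in E_k$. The analytic Toeplitz operator
$\sum S^k\otimes a_k$ on $\ell^2(\bN)\otimes q\cH$ has norm at least
$\|a|_{q\cH}\|$. This space is the orthogonal sum of the invariant
subspaces $\cF_q$ and $(S^j\otimes I)\cF_{q-\theta(q)}$ for $j\ge1$. Each
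of them embeds in $\cF_q$.
\end{proof}

\begin{thm}\label{T:Kap}
Let $E$ be a C*-correspondence, and let $\sigma$ be a $*$-extendible
representation of $\cT_+(E)$ with \wot-closure $\fS$. The following are
equivalent.
\begin{enumerate}
\item For every $m\ge1$, the image of the unit ball of $\fM_m(\cT_+(E))$
is weak-$*$ dense in the unit ball of $\fM_m(\fS)$.
\item The \wot-closure of the image of the unit ball of $\cT_+(E)$ has
non-empty norm interior in $\fS$.
\item $\sigma$ is regular.
\item Every cycle of $\sigma$ is regular.
\end{enumerate}
In particular, if $\sigma$ has no cycles, then \textup{(1)} holds and the
weak-$*$ and \wot-closures of $\sigma(\cT_+(E))$ coincide.
\end{thm}

\begin{proof}
Clearly (1) implies (2). Theorem~\ref{T:regular} gives the equivalence of
(3) and (4).

$(2)\Rightarrow(3)$. The closure in (2) is convex and symmetric. So there
is a constant $C$ such that every contraction in $\fS$ is a \wot-limit of
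operators $\sigma(a)$ with $\|a\|\le C$. Suppose that $\sigma$ is not
regular. Let $U$ be a cycle as in Theorem~\ref{T:regular}(3), of length
$k$ and support $z$. Choose $r\in\fn$ and $\xi\in z\cH$ with
$x=r\xi\ne0$. For $a\in\cT_+(E)$,
\[
 |\ip{U^j\sigma(a)x,x}|=|\ip{\lambda(U^j)\lambda(a)\xi,X_r^*x}|
 \le\|a\|\,\|\xi\|\,\delta_j,\qquad
 \delta_j^2:=\sum_{i\ge jk}\|\theta^i(r)^*x\|^2 .
\]
By Corollary~\ref{C:structure}, $U^{*j}=U^{*j}q_L^\perp$ lies in $\fS$.
Letting $\sigma(a)$ tend to $U^{*j}$ gives $\|x\|^2\le C\|\xi\|\delta_j$.
This is impossible, since $\delta_j\to0$.

$(3)\Rightarrow(1)$. The algebra $\fM_m(\cT_+(E))$ is the tensor algebra
of $\fM_m(E)$, and the pair associated with $\sigma\otimes\id$ is
isomorphic to $(N,\theta)$. So it suffices to treat $m=1$.

Let $\sigma_u$ be a universal representation of $\cT(E)$ of infinite
multiplicity which contains $\sigma$ as a summand. We mark its associated
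objects with the letter $u$. Then $\fW_u=\cT(E)^{**}$ and
$\fS_u=\cT_+(E)^{**}$. Let $T\in\fS$ be a contraction. By Goldstine's
theorem, it is enough to find a contraction in $\fS_u$ whose restriction
to $\cH$ is $T$.

We first find a contraction $B\in\fS_u$ which agrees with $T$ on
$q_L\cH$. Let $z$ be the central support of $q_L$ in $N_u$, which is an
invariant projection. By maximality, there are partial isometries
$r_i\in N_u$ whose ranges are wandering subspaces of $\cH$ and whose
initial projections $p_i$ have sum $z$. Form Fock spaces using $\theta_u$.
Then $\cF_z=\bigoplus_i\cF_{p_i}$, and $V_i=X_{r_i}$ is an isometric
intertwiner of $\cF_{p_i}$ into $\cH$. Define a contraction on $\cF_z$ by
\[
 \hat T=\bigoplus_iV_i^*TV_i .
\]
If $\sigma(a_\alpha)\to T$ \wot, then $\lambda(a_\alpha)\eta\to\hat T\eta$
weakly for each $\eta$ in a summand $\cF_{p_i}$. Hence $Y\hat T=TY$ for
every intertwiner $Y:\cF_z\to\cH$. Taking $Y=V_iR_0(p_i)R$ shows that
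$\hat T$ commutes with every intertwiner $R$ of $\cF_z$.

Commutation with $R_0(b)$ for $b\in N_uz$ shows that the entry
$a_k=\hat T_{k0}$ belongs to $E^u_kz$. Commutation with
$R_l(\theta_u^l(z))$ shows that $\hat T$ is lower triangular and that
$\hat T_{k+l,l}$ is the restriction of $a_k$. So the Ces\`aro means of
$\hat T$ are the operators $\lambda(A_n)|_{\cF_z}$, where
\[
 A_n=\sum_{k<n}\Big(1-\frac kn\Big)a_k .
\]
Since $A_n=A_nz$, Lemma~\ref{L:vN} shows that $A_n$ acts on $\cH_u$ as a
contraction in $\fS_u$. Let $B$ be a weak-$*$ cluster point of these
contractions. If $w\in N$ is wandering, then
$A_nX_w=X_w\lambda(A_n)$ converges \wot\ to $X_w\hat T=TX_w$. So $B$
agrees with $T$ on $q_L\cH$.

Let $c$ be the central projection of $\fW_u$ for which restriction to
$\cH$ is an isomorphism of $\fW_uc$ onto $\fW$. Let $D\in\fW_uc$ restrict
to $T-B|_\cH$. Then $B+D$ restricts to $T$, and
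\[
 \|B+D\|=\max\{\|T\|,\|B(I-c)\|\}\le1 .
\]
It remains to see that $D\in\fS_u$. If $w\in N_u$ is wandering, its
compression $b$ to $\cH$ satisfies $\sum_k\theta^k(b)\le I$, so
$b^{1/2}\in\fn$. Hence $q_L^u|_\cH\le q_a$, and $q_a=q_L$ by regularity.
Thus $Dq^u_L$ vanishes on $\cH$, and so it is $0$. By
Corollary~\ref{C:structure}, $D\in\fS_u$.
\end{proof}

For a tensor algebra as a whole, the absence of cycles is also necessary.

\begin{cor}\label{C:all}
The density theorem holds for every $*$-extendible representation of
$\cT_+(E)$ if and only if no such representation has a cycle.
\end{cor}

\begin{proof}
One direction is contained in Theorem~\ref{T:Kap}. For the other, let
$\sigma$ have a cycle $U$ of length $k$ with support $z$. We construct a
representation which is not regular.

The element $\gamma_j=U^*\theta^j(U)\in Nz$ commutes with $\theta^j(N)$,
and $z\theta^j(N)\supset z\theta^{jk}(N)=Nz$. So $\gamma_j$ is a central
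partial isometry, with support $z\theta^j(z)$. Moreover
$\gamma_{j+k}=\theta^j(U)U^*=U\gamma_jU^*=\gamma_j$. Extend $\gamma_j$ to
a unitary in $Zz$ by adding $z-z\theta^j(z)$. For $a\in zE_jz$, we have
$aU=z\theta^j(U)a=\gamma_jUa$.

Let $a\in E_j$ act on $L^2(\bT,\cH)$ as $t^ja$. This defines a
representation $\sigma'$ which is spanned by wandering vectors. By
\eqref{e:Wold}, its restriction to any invariant subspace is absolutely
continuous, since compression by a fixed projection preserves
integrability. The cycle acts on $zL^2(\bT,\cH)$ as a bilateral shift
$U'$. Fix an arc $\Delta$ of measure $0<|\Delta|<1/k$, and put
$f_j=1_\Delta(\gamma_jU')$. These projections commute, and $f_0\ne0$. Let
$\cL$ be the invariant subspace generated by the range of $f_0$. The
relation above shows that $z\cL$ lies in the range of
$f_0\vee\dots\vee f_{k-1}$.

If $x\in z\cL$ is wandering, then its spectral measure for each
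$\gamma_jU'$ is $\|x\|^2\,dt$. So
$\|x\|^2\le\sum_{j<k}\|f_jx\|^2=k|\Delta|\,\|x\|^2$, and $x=0$. Hence $z$
annihilates every wandering vector in $\cL$, although $z\cL\ne\{0\}$. So
$\sigma'|_\cL$ is not regular.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}\label{S:eg}

We begin by making condition (4) of Theorem~\ref{T:Kap} explicit. Let $U$
be a cycle with support $z$. An element $r\in Nz$ is integrable for
$\Ad U$ exactly when the row $(U^jr)_{j\in\bZ}$ is bounded. These rows are
the operators from $z\cH\otimes L^2(\bT)$ to $z\cH$ which commute with $M$
and intertwine the bilateral shift with $U$. So $zq_a\cH$ is the largest
reducing subspace for $Mz$ and $U$ on which they determine a normal
representation of $Mz\,\overline\otimes\,L^\infty(\bT)$. If $\cH$ is
separable, we may write
\[
 zq_a\cH=\int^\oplus_\bT\cH_t\,dt ,
\]
where $U$ acts as multiplication by $t$ and each $\cH_t$ is a normal
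$Mz$-module, possibly zero.

\begin{prop}\label{P:mult}
Suppose that $\cH$ is separable and that $Mz$ is a factor, and let $\dim$
be the Murray--von Neumann dimension of $Mz$-modules. Then $U$ is regular
if and only if either $\cH_t=\{0\}$ almost everywhere, or
$\operatorname{ess\,inf}_t\dim\cH_t>0$.
\end{prop}

\begin{proof}
Suppose that $zq_a\ne0$. Since $Nz$ is a factor, Lemma~\ref{L:span} shows
that $U$ is regular if and only if $\Ad U$ has a non-zero wandering
projection. This means that $\cK\otimes L^2(\bT)$ embeds in $zq_a\cH$ as a
module over $Mz\,\overline\otimes\,L^\infty(\bT)$, for some non-zero
normal $Mz$-module $\cK$. By comparison theory, such an embedding exists
exactly when $\dim\cK\le\dim\cH_t$ almost everywhere.
\end{proof}

For factors of type I or III, the second alternative just says that
$\cH_t\ne\{0\}$ almost everywhere. For a graph, $M$ is a direct sum of
copies of $\bC$, and we recover condition (M). Factors of type II behave
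differently.

\begin{eg}\label{E:II1}
Let $M$ be a II$_1$ factor with separable predual, and let $E=\cA=M$, so
that $\cT_+(E)=M\otimes_{\min}\mathrm A(\mathbb D)$. Partition $\bT$ into
arcs $\Delta_n$, $n\ge1$, of positive length, and choose projections
$p_n\in M$ of trace $1/n$. Let $M$ act on the left on
\[
 \cH=\bigoplus_{n\ge1}L^2(M)p_n\otimes L^2(\Delta_n),
\]
and let $U$ be multiplication by $t$. This representation is completely
isometric and absolutely continuous, and its weak-$*$ closure is a copy of
$M\,\overline\otimes\,H^\infty$. Every power of $U$ is a bilateral shift,
so the spectral requirement in (M) is met. But
$\operatorname{ess\,inf}\dim\cH_t=0$. So there are no non-zero wandering
vectors, the density theorem fails, and by Corollary~\ref{C:structure} the
\wot-closure is $M\,\overline\otimes\,L^\infty(\bT)$.

Loebl and Muhly \cite{LM} found nonselfadjoint weak-$*$ closed algebras
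which are \wot-dense in a von Neumann algebra. This behaviour was raised
as a possibility for $\fA_n$ in \cite[Remark~3.9]{DLP}, and is excluded
there by \cite{K2}. We see that it does occur for tensor algebras.
\end{eg}

\begin{eg}
If $\sigma(\cA)''$ is a factor, a cycle exists only when $\theta$ is an
automorphism with an inner power. In every other case the density theorem
holds, whatever the type of the factor. For $\cA=\bC$ and
$2\le\dim E\le\infty$, no $E_k$ with $k\ge1$ contains a unitary. This
recovers the density theorem for all free semigroup algebras
\cite{DLP,K2,DDL}.
\end{eg}

\begin{eg}
Let $\tau_1,\dots,\tau_n$ be continuous maps of a compact Hausdorff space
$\Omega$ into itself, and consider their tensor algebra \cite{DK}. A
$*$-extendible representation consists of a representation $\pi$ of
$\mathrm C(\Omega)$ and isometries $S_i$ with orthogonal ranges such that
$\pi(f)S_i=S_i\pi(f\circ\tau_i)$. An element of $E_k$ has the form
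$\sum_{|w|=k}S_wm_w$ with $m_w\in M$. If it commutes with $M$, then
$\pi(f\circ\tau_w-f)m_w=0$ for all $f$. When $\tau_w$ has no fixed point,
the functions $f\circ\tau_w-f$ have no common zero, and so $m_w=0$.

Thus if no non-empty composition of the $\tau_i$ has a fixed point, the
density theorem holds in every $*$-extendible representation. For $n=1$, a
periodic orbit gives a finite dimensional representation with a cycle. By
Corollary~\ref{C:all}, the semicrossed product
$\mathrm C(\Omega)\times_\tau\bZ_+$ satisfies the density theorem in every
$*$-extendible representation if and only if $\tau$ has no periodic
points.
\end{eg}

\end{document}
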